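\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\s{\mathbf{s}}
\newcommand\x{\mathbf{x}}
\newcommand\ri{\mathrm{i}}
\newcommand\cE{\mathcal{E}}
\newcommand\br[1]{\langle #1\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Overcomplete component analysis without independence]{Overcomplete component analysis without independence: sharp identifiability thresholds}
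\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two sensors suffice to identify the mixing of any number of independent non-Gaussian sources. With as many sensors as sources, independence can be weakened to pairwise mean independence at no cost in generic identifiability. We determine the cost of such relaxations when the sources outnumber the sensors. With $n$ sensors, the number of sources whose mixing is generically identifiable is exactly $n$ under pairwise mean independence. It is asymptotic to $n^2/6$ under three-wise mean independence, to $n^2/\sqrt{12}$ under four-wise mean independence or sign symmetry, and to $n^3/60$ under five-wise or full mean independence. Below these thresholds, moments of order at most five determine the mixing matrix. Above them, even the full distribution fails: for general smooth source densities with Student-type tails, a continuum of mixing matrices produces exactly the same observed law. The proofs combine algebraic geometry, free probability and a Fourier extension theorem.
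\end{abstract}

\maketitle

\section{Introduction}

Independent component analysis (ICA) explains the readings $\x\in\R^n$ of $n$ sensors as a linear mixture $\x=A\s$ of $m$ latent sources. Both the matrix $A\in\R^{n\times m}$ and the law of $\s$ are unknown. If the sources are independent and non-Gaussian, the law of $\x$ determines $A$ up to the order and scale of its columns. This holds for invertible $A$ \cite{Com94}, and also in the \emph{overcomplete} case $m>n$, for arbitrarily large $m$, provided no two columns are parallel \cite{EK04}. Wang and Seigal \cite{WS26} settled the overcomplete case with one Gaussian source.

Independence is often implausible. Economic shocks share their volatility, and image features tend to be active together \cite{MZ24,HHI01}. In these examples the sources still cannot predict one another in mean. This suggests the following scale of assumptions.

\begin{definition}\label{def:models}
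Let $2\le k\le\infty$. An integrable, centered random vector $\s$ is \emph{$k$-wise mean independent} if $\E(s_i\mid \s_J)=0$ whenever $i\notin J$ and $|J|<k$. The case $k=2$ is \emph{pairwise mean independence} (PMI), and $k=\infty$ is \emph{mean independence}. The vector is \emph{sign-symmetric} if its law is unchanged when any one coordinate changes sign. We call each of these classes a \emph{model}.
\end{definition}

Sign symmetry implies mean independence. For square $A$, Mesters and Zwiernik \cite{MZ24} proved generic identifiability under either of these two assumptions, and Ribot, Seigal and Zwiernik \cite{RSZ25a,RSZ25b} proved it under PMI. So the square case does not distinguish the models: all of them do as well as independence. The extension to unequal dimensions is posed as an open problem in \cite{RSZ25b}. We solve it by finding how many sources each model can support.

\begin{remark}[Identifiability]
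Two matrices are \emph{equivalent} if they differ by a permutation and a nonzero scaling of columns. Given $\s$ in a model, $A$ is \emph{identifiable} if, whenever $A'\s'$ has the law of $A\s$ with $A'\in\R^{n\times m}$ and $\s'$ in the same model, $A'$ is equivalent to $A$. The pair $(A,\s)$ is \emph{sufficiently general} if $A$ and the moments of $\s$ avoid the zero set of a certain polynomial, which does not vanish identically on the model. It involves moments of order at most five in Theorem~\ref{thm:id} and at most three in Theorem~\ref{thm:nonid}.
\end{remark}

In both theorems $C$ is an absolute constant, $\epsilon\in(0,1)$ is arbitrary, and $n\ge n_0(\epsilon)$. Part (a) of each holds for all $n\geq2$.

\begin{theorem}[Identifiability]\label{thm:id}
Let $\s$ have finite fifth moments and let $(A,\s)$ be sufficiently general. Then $A$ is identifiable under
\begin{enumerate}
\item[(a)] pairwise mean independence, if $m\le n$;
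\item[(b)] three-wise mean independence, if $m\le n^2/6$;
\item[(c)] four-wise mean independence or sign symmetry, if $m\le(1-\epsilon)\,n^2/\sqrt{12}$;
\item[(d)] $k$-wise mean independence with $5\le k\le\infty$, if $m\le n^3/60-Cn^2$.
\end{enumerate}
For $m>n$, a single moment or cumulant tensor of $\x$ suffices. Its order is three in (b), four in (c) and five in (d).
\end{theorem}

Parts (a) and (b) are known. The first is from \cite{RSZ25b}. The second combines the diagonality of the third moment \cite{MZ24} with the uniqueness of Waring decompositions \cite{COV17}. To our knowledge it was the only overcomplete guarantee available for these models, and it is void for symmetric sources, whose third moments vanish. Parts (c) and (d) are new. The tensors they use are far from diagonal: each has on the order of $m^2$ unknown entries describing the dependence between sources.

Our second theorem shows that all four bounds are sharp, in the sense that no feature of the observed law can improve them. Write $\br{y}=(1+\|y\|^2)^{1/2}$. A smooth density $f$ on $\R^m$ is of \emph{Student type with index $\nu$} if, for some positive constants $c$ and $C_\beta$,
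\[
f(y)\ge c\,\br{y}^{-m-\nu}\qquad\text{and}\qquad |\partial^\beta f(y)|\le C_\beta\br{y}^{-m-\nu-|\beta|}\quad\text{for all multi-indices }\beta .
\]
This is a nonparametric class. It contains the multivariate $t$ densities with $\nu$ degrees of freedom, and its members have all moments of order less than $\nu$.

\begin{theorem}[Non-identifiability]\label{thm:nonid}
Let $\s$ have a density of Student type with any index $\nu>3$, and let $(A,\s)$ be sufficiently general. Then $A$ is not identifiable under
\begin{enumerate}
\item[(a)] pairwise mean independence, if $m>n$;
\item[(b)] three-wise mean independence, if $m\ge n^2/6+Cn$;
\item[(c)] four-wise mean independence or sign symmetry, if $m\ge(1+\epsilon)\,n^2/\sqrt{12}$;
\item[(d)] $k$-wise mean independence with $5\le k\le\infty$, if $m\ge n^3/60+Cn^2$.
\end{enumerate}
More precisely, there is a smooth curve of matrices $A_\theta$ through $A_0=A$, inequivalent to $A$ for $\theta\ne0$, and there are sources $\s_\theta$ in the model such that every $A_\theta\s_\theta$ has the law of $A\s$.
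\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{lcc}
\hline
\textbf{Sources} & \textbf{Threshold for $m$} & \textbf{Orders used}\\
\hline
Pairwise mean independent & $n$ & $2$ and $4$\\
Three-wise mean independent & $n^2/6+O(n)$ & $3$\\
Four-wise mean independent, or sign-symmetric & $n^2/\sqrt{12}+o(n^2)$ & $4$\\
Five-wise up to fully mean independent & $n^3/60+O(n^2)$ & $5$\\
Independent and non-Gaussian \cite{EK04} & $\infty$ & \\
\hline
\end{tabular}
\medskip
\caption{How many sources $n$ sensors can support.}\label{tab:main}
\end{table}

Table~\ref{tab:main} summarizes the two theorems. How far independence can be relaxed, the question that motivates \cite{MZ24,RSZ25b}, thus depends on the number of sources. PMI cannot support one extra source. Mean independence supports cubically many, and conditioning on more than four other sources brings no gain to leading order.

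The proofs have three main ingredients. The first is a free probability computation which, with two amplification arguments, locates the point where the products $\ell_i^2\ell_j^2$ of general linear forms stop being independent and start to span all quartics. The second is a counting argument based on B\'ezout's inequality, which reduces uniqueness for many sources to a calculation with at most $n$ of them. The third is Theorem~\ref{thm:lift}: above the thresholds, a nearby mixing matrix that fits the second and third moments fits the entire law.

Section~\ref{sec:moments} describes the moments of each model and Section~\ref{sec:tools} collects algebraic tools. Sections~\ref{sec:four} and~\ref{sec:five} study the fourth and fifth moments and prove Theorem~\ref{thm:id}. Section~\ref{sec:lift} passes from moments to distributions, and Section~\ref{sec:nonid} proves Theorem~\ref{thm:nonid}. The random matrix computation is in Appendix~\ref{app:free}.

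\section{Moments of mean independent distributions}\label{sec:moments}

Fix a model. For $k$-wise mean independence, call a $C^1$ function $H:\R^m\to\C$ \emph{admissible} if
\[
\partial_iH(t)=0\quad\text{whenever $t_i=0$ and $t$ has fewer than $k$ nonzero coordinates.}
\]
For sign symmetry, call $H$ admissible if it is even in each coordinate. The condition $\E(s_i\mid\s_J)=0$ is equivalent to $\E(s_ie^{\ri t^\top\s})=0$ for all $t$ supported on $J$. Hence an integrable vector belongs to the model exactly when its characteristic function is admissible. Admissible functions form an algebra. It contains every $C^1$ function that is even in each coordinate, and it is stable under dilations and under $H(t)\mapsto\overline{H(-t)}$.

Let $V_d$ be the space of admissible forms of degree $d$ in $t_1,\dots,t_m$. For $k$-wise mean independence, it is spanned by the monomials that have no exponent equal to one or that involve more than $k$ variables. For sign symmetry, it is spanned by the monomials with even exponents. In particular $V_2=\spn\{t_i^2\}$ in every model, and, allowing $i=j$,
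\[
V_3=\spn\{t_i^3\}\ \ (k\ge3),\qquad V_4=\spn\{t_i^2t_j^2\}\ \ (k\ge4),\qquad V_5=\spn\{t_i^2t_j^3\}\ \ (k\ge5).
\]
The formula for $V_4$ also holds under sign symmetry.

We identify symmetric tensors with forms, so the $d$-th moment of $\s$ is $\mu_d(\s)=\E(t^\top\s)^d$. The $d$-th cumulant is denoted by $\kappa_d(\s)$. Let $S_d$ be the space of forms of degree $d$ in $u_1,\dots,u_n$. The columns $a_j$ of $A$ give linear forms $\ell_j=a_j^\top u$, and we put
\[
A\bullet v=v(\ell_1,\dots,\ell_m),\qquad R_d(A)=A\bullet V_d\subseteq S_d,\qquad W=R_2(A)=\spn\{\ell_j^2\}.
\]
A product of spaces of forms means the span of the products of their elements.

\begin{lemma}\label{lem:moments}
If $\s$ is in the model and $\x=A\s$ has finite moments of order $d$, then $\mu_d(\x)$ and $\kappa_d(\x)$ lie in $R_d(A)$.
\end{lemma}

\begin{proof}
Replace $s_j$ by zero whenever $a_j=0$. Since $\E(\x\mid s_j)=a_js_j$, Jensen's inequality shows that $\s$ has finite moments of order $d$. The mixed moments indexed by monomials outside $V_d$ vanish, by conditioning or by a sign change. So $\mu_d(\s)\in V_d$. The form $\kappa_d(\s)$ is a polynomial in the moment forms and $V_aV_b\subseteq V_{a+b}$, so $\kappa_d(\s)\in V_d$ too. Now substitute $t=A^\top u$.
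\end{proof}

Moments satisfy no further equations. To see this, write $\widehat h(t)=\int e^{\ri t^\top y}h(y)\,dy$. Here and below, $\chi$ is a smooth radial function that equals one on the unit ball and is supported in the open ball of radius two. Given real forms $w_d\in V_d$, define $h_w$ by
\begin{equation}\label{eq:hw}
\widehat{h_w}(t)=\chi(t)\sum_{d=2}^5\frac{\ri^d}{d!}\,w_d(t).
\end{equation}
This is a real Schwartz function with admissible Fourier transform, integral zero and moments $w_d$. Let $f$ be a density of Student type in the model with $\nu>5$, for instance a spherical $t$ density. For small $w$, the function $f+h_w$ is another such density, and its moments are shifted by $w$. So the moments fill an open subset of $V_2\times\dots\times V_5$, and for general $A$ every such $f$ becomes sufficiently general after an arbitrarily small perturbation.

\section{Sums of general subspaces}\label{sec:tools}

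In Sections~\ref{sec:tools}--\ref{sec:five}, forms have complex coefficients. A form $F\in R_d(A)$ \emph{determines} $A$ if every $A'\in\C^{n\times m}$ with $F\in R_d(A')$ is equivalent to $A$. General parameters may be taken algebraically independent over $\mathbb Q$. The properties we prove for them are constructible over $\mathbb Q$, so they also hold at all real points outside a hypersurface.

Our uniqueness proofs use tangent spaces, in the manner of \cite{CO12}.

\begin{lemma}\label{lem:tangent}
Let $\phi$ be a polynomial map from an affine space to $S_d$, and let $p$ be general. Every linear space that contains $\phi(p)$ and lies in the image of $\phi$ is contained in the image of $d\phi_p$.
\end{lemma}

\begin{proof}
By generic smoothness, the image of $d\phi_p$ is the tangent space at $\phi(p)$ to the closure of the image of $\phi$.
\end{proof}

The next lemma is due to Nenashev \cite{Nen17} for ideals and to Taveira Blomenhofer and Casarotti \cite[Section~3]{TBC23} in general. We recall their argument.

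\begin{lemma}\label{lem:stat}
Let $p$ range over a linear representation of $\mathrm{GL}_n$. Let $T_p\subseteq S_d$ be spanned by forms that depend polynomially on $p$, with $T_{gp}=gT_p$ for $g\in \mathrm{GL}_n$. Let $e>0$ be its general dimension and let $D=\dim S_d$. For general $p_1,\dots,p_N$, the sum $T_{p_1}+\dots+T_{p_N}$ is direct if $N\le D/e-e$, and equals $S_d$ if $N\ge D/e+e$.
\end{lemma}

\begin{proof}
Put $Y_N=T_p\cap(T_{p_1}+\dots+T_{p_N})$ for one more general point $p$. Suppose that $Y_N=Y_{N+1}\ne0$. By symmetry, any $N$ of the points $p_1,\dots,p_{N+1}$ give the same intersection. Exchanging points one at a time, we get $Y_N\subseteq T_{p_1'}+\dots+T_{p_N'}$ for fresh general points $p_i'$. The forms that lie in this sum for all general $p'$ make up an invariant subspace of the irreducible module $S_d$. So the sum is $S_d$.

Let $N_0$ be the last index with $Y_{N_0}=0$. The sum of $N_0+1$ spaces is direct. After that, $\dim Y_N\le e$ increases strictly until the sum is $S_d$, so the sum of $N_0+e$ spaces is $S_d$. Thus $(N_0+1)e\le D\le(N_0+e)e$, and both claims follow.
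\end{proof}

We will need to find all the special forms, such as powers, in a large direct sum. The following lemma shows that they can only involve a few summands. Write $[N]=\{1,\dots,N\}$.

\begin{lemma}[Localization]\label{lem:local}
Let $r,\tau,N$ be positive integers with $\binom N\tau>4^r$, and put $N^+=N+(r+1)\tau$. Suppose that sets $Z_I\subseteq\C^r$, indexed by $I\subseteq[N^+]$, satisfy:
\begin{enumerate}
\item[(i)] each $Z_I$ is cut out by polynomials of degree at most four;
\item[(ii)] $Z_I\cap Z_J=Z_{I\cap J}$;
\item[(iii)] for each permutation $\sigma$ of $[N^+]$, some Zariski homeomorphism of $\C^r$ maps every $Z_I$ onto $Z_{\sigma(I)}$.
\end{enumerate}
Then each point of $Z_{[N]}$ lies in some $Z_I$ with $|I|<\tau$.
\end{lemma}

\begin{proof}
By (ii), a set $X\subseteq Z_{[N^+]}$ has a smallest $I$ with $X\subseteq Z_I$, which we call its support. Suppose that $z\in Z_{[N]}$ has support of size at least $\tau$. Put $N_j=N+j\tau$ and $X_0=\{z\}$. For $1\le j\le r+1$, choose an irreducible component $X_j$ of $Z_{[N_j]}$ that contains $X_{j-1}$. Its support has some size $b_j\ge\tau$.

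By (iii), every $b_j$-subset of $[N_j]$ is the support of a component of $Z_{[N_j]}$. A subset of $\C^r$ cut out in degree at most four has at most $4^r$ components, by B\'ezout's inequality \cite[Proposition~2.3]{HS80}. Hence $\binom{N_j}{b_j}\le4^r<\binom{N_j}{\tau}$, which forces $b_j>N_j-\tau=N_{j-1}$. So $X_j\ne X_{j-1}$ for each $j$. This gives $\dim X_{r+1}\ge r+1$, which is impossible.
\end{proof}

In our applications each index carries its own algebraically independent parameters. A permutation of the indices then extends to a field automorphism of $\C$, which gives (iii).

\section{Identifiability from the fourth moment}\label{sec:four}

In this section $R_4(A)=W^2=\spn\{\ell_i^2\ell_j^2\}$. There are about $m^2/2$ products and $\dim S_4\sim n^4/24$. These numbers agree when $m\sim n^2/\sqrt{12}$, and at that point the products have almost full rank.

\begin{proposition}\label{prop:approx}
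If $n\to\infty$ and $m\sim n^2/\sqrt{12}$, then $\dim W^2=(1-o(1))\,n^4/24$ for general $\ell_1,\dots,\ell_m$.
\end{proposition}

The proof is in Appendix~\ref{app:free}. We now turn this approximate statement into an exact one on each side of the threshold.

\begin{proposition}\label{prop:fill4}
If $m\ge(1+\epsilon)n^2/\sqrt{12}$ and $n$ is large, then $W^2=S_4$ for general $\ell_1,\dots,\ell_m$.
\end{proposition}

\begin{proof}
We may assume $m=\lceil(1+\epsilon)n^2/\sqrt{12}\rceil$. Take $m$ general linear forms in $n+a=\lfloor n\sqrt{1+\epsilon}\rfloor$ variables. By Proposition~\ref{prop:approx}, their space $W^2$ has codimension $o(n^4)$, which is at most $\binom{a+3}4$ for large $n$. Green's hyperplane restriction theorem \cite{Gre89} implies that a space of quartics of codimension at most $\binom j4$ restricts, on a general hyperplane, to one of codimension at most $\binom{j-1}4$. After $a$ restrictions we have $m$ forms in $n$ variables with $W^2=S_4$. This is an open condition.
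\end{proof}

Below the threshold we need somewhat more than linear independence. Take general linear forms in groups of six, indexed by $g=1,2,\dots$. Let $L_g\subseteq S_1$ be the span of group $g$, and put $U_g=L_g^3S_1$, so that $\dim U_g\le56n$. A \emph{cross product} is a form $\ell_i^2\ell_j^2$ with $\ell_i,\ell_j$ in different groups. For a set $I$ of groups, let $E_I$ be the sum of the spaces $U_g$, $g\in I$, and of the lines spanned by the cross products between groups in $I$.

\begin{proposition}\label{prop:direct}
If $6N\le(1-\epsilon)n^2/\sqrt{12}$ and $n$ is large, the sum defining $E_{[N]}$ is direct.
\end{proposition}

\begin{proof}
The sum of the $U_g$ is direct by Lemma~\ref{lem:stat}, which allows a number of summands of order $n^3$. So a nontrivial relation must involve a cross product. Suppose there is one, and let $N'=\lfloor n^2/(6\sqrt{12})\rfloor$. By symmetry, for all $N<g<h\le N'$ there is a relation among the summands of $E_{[N-2]\cup\{g,h\}}$ that involves a cross product between $g$ and $h$. That cross product occurs in none of the other relations chosen. So the summands of $E_{[N']}$ satisfy at least $\binom{N'-N}2$ independent relations, and this is at least a constant times $\epsilon^2n^4$.

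On the other hand, the dimensions of these summands add up to at most $\binom{6N'}2+56nN'=(1+o(1))n^4/24$. Their sum contains the space $W^2$ of all $6N'$ forms. By Proposition~\ref{prop:approx} there are only $o(n^4)$ independent relations, a contradiction.
\end{proof}

For a symmetric matrix $c$, put $\phi(\ell,c)=\sum_{i,j}c_{ij}\ell_i^2\ell_j^2$ and $q_i=\sum_jc_{ij}\ell_j^2$. The image of the differential of $\phi$ is
\begin{equation}\label{eq:T4}
T=W^2+\sum_{i=1}^m\ell_iq_iS_1,\qquad\text{and}\qquad\dim T\le\binom{m+1}2+m(n-1),
\end{equation}
because $\ell_i^2q_i\in W^2$. Call $(\ell,c)$ \emph{good} if equality holds in \eqref{eq:T4} and, for all $\lambda\in S_1$ and $i\in[m]$,
\[
\lambda^4\in T\ \Longrightarrow\ \lambda\in\C\ell_1\cup\dots\cup\C\ell_m,\qquad\qquad \ell_i^3\lambda\in T\ \Longrightarrow\ \lambda\in\C\ell_i .
\]

\begin{lemma}\label{lem:small}
Let $\ell_1,\dots,\ell_m$ be linearly independent, and let $c$ be block diagonal with general blocks of size at least five. Then $(\ell,c)$ is good.
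\end{lemma}

\begin{proof}
Choose coordinates with $\ell_i=u_i$, and set $q_j=0$ for $j>m$. Within each block of $c$, all entries and all $2\times2$ minors are nonzero. Hence $q_i,q_j$ are independent for distinct $i,j\le m$, and any nonzero combination of two of the $q_i$ involves at least four of the squares $u_l^2$.

Grade $S_4$ by the set of variables with odd exponent. The space $T$ is graded. Its piece for the empty set is $W^2$, its piece for $\{i,j\}$ is $u_iu_j\spn\{q_i,q_j\}$, and its pieces for four-element sets vanish. This gives equality in \eqref{eq:T4}. It also shows that $u_i^3u_j\notin T$ for $j\ne i$, which proves the second implication.

Let $\lambda=\sum y_iu_i\ne0$ with $\lambda^4\in T$. At most three $y_i$ are nonzero, since the four-element pieces vanish. If $y_iy_j\ne0$ with $i\ne j$, then the $\{i,j\}$ piece of $\lambda^4$ is $u_iu_j$ times a nonzero combination of at most three squares, which is impossible. So $\lambda$ is a multiple of one $u_i$, and $u_i^4\in W^2$ forces $i\le m$.
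\end{proof}

\begin{theorem}\label{thm:four}
If $25\le m\le(1-\epsilon)n^2/\sqrt{12}$ and $n$ is large, then $A\bullet v$ determines $A$ for general $A$ and general $v\in\spn\{t_i^2t_j^2\}$.
\end{theorem}

\begin{proof}
We first construct one good point. Put $N=\lceil(1-\epsilon)n^2/(6\sqrt{12})\rceil$, $\tau=\lceil\epsilon n/200\rceil$ and $r=2n$. For large $n$ we have
\[
\binom N\tau\ge(N/\tau)^\tau>4^r,\qquad 6\tau\le n,\qquad 6N^+\le(1-\epsilon/2)\,n^2/\sqrt{12}.
\]
By Proposition~\ref{prop:direct}, the sum $E_{[N^+]}$ is direct. So Lemma~\ref{lem:local} applies to
\[
Z_I=\{(\lambda,\lambda')\in S_1\times S_1:\lambda^3\lambda'\in E_I\}.
\]
Keep the first $\lceil m/6\rceil$ groups, and delete one form from each of at most five of them so that $m$ forms remain. Let $c$ be block diagonal, with one general block per remaining group. For a set $I$ of these groups, let $T_I$ be the space \eqref{eq:T4} built from them alone. It is the sum of the spaces $T_{\{g\}}\subseteq U_g$, $g\in I$, and of the remaining cross products. Directness gives $T\cap E_I=T_I$. With Lemma~\ref{lem:small} applied to each group, it also gives equality in \eqref{eq:T4}.

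If $\lambda^3\lambda'\in T$, then Lemma~\ref{lem:local} places it in some $T_I$ with $|I|<\tau$. If $\lambda=\ell_i$, add the group of $\ell_i$ to $I$. The groups in $I$ contain at most $6\tau\le n$ forms, which are linearly independent. Lemma~\ref{lem:small} now gives both implications, so our point is good.

Over the open set where equality holds in \eqref{eq:T4}, the spaces $T$ form a vector bundle. The condition $\lambda^4\in T$ therefore defines a family of closed subschemes of $\mathbb P(S_1)$. At the good point, the first implication says that the fiber consists of the $m$ points $[\ell_i]$. The second says that its tangent spaces vanish. So this fiber has length $m$. By upper semicontinuity of dimension and length in a proper family, the general fiber is finite of length at most $m$. It contains the points $[\ell_i]$, and hence nothing else.

Now let $(\ell,c)$ be general and suppose that $\phi(\ell,c)\in R_4(A')$. The linear space $R_4(A')$ lies in the image of $\phi$, so it lies in $T$ by Lemma~\ref{lem:tangent}. It contains the fourth power of each linear form of $A'$. Thus each column of $A'$ is a multiple of a column of $A$. If no nonzero multiple of $a_i$ occurred, $\phi(\ell,c)$ would be a combination of products not involving $\ell_i$. This is impossible, since the products are linearly independent and $c_{ii}\ne0$.
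\end{proof}

\section{Identifiability from the fifth moment}\label{sec:five}

Now let $k\ge5$. Then $R_5(A)=\sum_j\ell_j^3W$. Once $m\ge\binom{n+1}2$, general squares span $S_2$, so
\begin{equation}\label{eq:R5}
R_5(A)=\ell_1^3S_2+\dots+\ell_m^3S_2 .
\end{equation}
From that point on, a new source adds only about $n^2/2$ effective parameters, however many sources it interacts with. Since $\dim S_5\sim n^5/120$, this explains the threshold $n^3/60$.

\begin{theorem}\label{thm:five}
If $n<m\le n^3/60-Cn^2$ and $n$ is large, then $A\bullet v$ determines $A$ for general $A$ and general $v\in\spn\{t_i^2t_j^3\}$.
\end{theorem}

\begin{proof}
Suppose first that $m\ge\binom{n+1}2$. By \eqref{eq:R5}, we may take $A\bullet v=\phi(\ell,q)=\sum_j\ell_j^3q_j$ with general $(\ell_j,q_j)\in S_1\times S_2$. The image of $d\phi$ is $T_{[m]}$, where
\[
T_I=\sum_{j\in I}T_j,\qquad T_j=\ell_j^3S_2+\ell_j^2q_jS_1,\qquad e=\dim T_j=\binom{n+1}2+n-1 .
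\]
Put $\tau=\lfloor n/2\rfloor$, so that $\binom m\tau\ge n^\tau>4^n$. We have $\binom{n+4}5/e=n^3/60+O(n^2)$. For large enough $C$, Lemma~\ref{lem:stat} shows that the sum of $m+(n+1)\tau$ general spaces $T_j$ is direct. So Lemma~\ref{lem:local} applies to $Z_I=\{\lambda\in S_1:\lambda^3S_2\subseteq T_I\}$.

We claim that each $\lambda\in Z_{[m]}$ is a multiple of some $\ell_j$. By the lemma, $\lambda^3S_2\subseteq T_I$ for some $I\subseteq[m]$ with $|I|<\tau$. Complete the forms $\ell_j$, $j\in I$, to a coordinate system by adding variables $y$. There are more than $n/2$ of these. Setting $\ell_j=0$ for $j\in I$ kills $T_I$, so $\lambda=\sum_{j\in I}b_j\ell_j$. Suppose that two coefficients are nonzero, say $b_1$ and $b_2$. Let $\Pi$ send a quintic to the coefficient of $\ell_1^2\ell_2$, which is a quadric in $y$. Then $\Pi(\lambda^3Q(y))=3b_1^2b_2Q(y)$ for every quadric $Q$, so $\dim\Pi(T_I)>n^2/8$. But $\Pi$ kills $\ell_1^3S_2$, and it kills $T_j\subseteq\ell_j^2S_3$ for $j\ne1$. So $\dim\Pi(T_I)\le n$. This contradiction proves the claim.

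If $\phi(\ell,q)\in R_5(A')$, then $\phi(\ell,q)$ belongs to the linear space $\sum_j\ell_j'^3S_2$, which lies in the image of $\phi$. By Lemma~\ref{lem:tangent} and the claim, each $\ell_j'$ is a multiple of some $\ell_i$. Every $\ell_i$ must occur, because the sum of the spaces $\ell_i^3S_2$ is direct and $q_i\ne0$. So $A'$ is equivalent to $A$.

Now suppose that $n<m<\binom{n+1}2$. Let $n_1<n$ be the largest integer with $\binom{n_1+1}2\le m$. Then $n_1$ is large and $m<\binom{n_1+2}2\le n_1^3/60-Cn_1^2$, so the first case applies to $(n_1,m)$. If $A\bullet v\in R_5(A')$, then $(PA)\bullet v\in R_5(PA')$ for all $P\in\C^{n_1\times n}$. Hence $PA'$ is equivalent to $PA$ for general $P$. A general $P$ kills no nonzero column of $A$ or $A'$ and keeps nonparallel columns nonparallel. So $A'$ is equivalent to $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Let $m\le n$. The covariance of $\x$ has rank $m$ and determines the column space of $A$, so we may assume $m=n$. After whitening, $A$ is orthogonal. By \cite[Theorem~1.4]{RSZ25b}, a general tensor in any space between the diagonal tensors and the PMI tensors determines an orthogonal $A$ up to signed permutation. This applies to $V_4$ in every model.

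Let $m>n$. By Lemma~\ref{lem:moments}, any competing matrix $A'$ has $\mu_d(\x),\kappa_d(\x)\in R_d(A')$. In (b), $\mu_3(\x)$ is a general sum of $m$ cubes. Such a decomposition is unique when $m<\binom{n+2}3/n$ and $(n,m)\ne(6,9)$ \cite[Theorem~1.1]{COV17}. Parts (c) and (d) follow from Theorems~\ref{thm:four} and~\ref{thm:five}.
\end{proof}

Since cumulants can be used, the conclusions for $m>n$ persist under additive independent Gaussian noise of unknown covariance.

\begin{example}[Correlated energies]
Let $s_i=\sigma_i\varepsilon_i$, as in topographic ICA \cite{HHI01}. The $\varepsilon_i$ are independent and standardized, with finite fifth moments, and the positive vector $\sigma$ is independent of them. Then $\s$ is mean independent, and the coefficients of $\mu_4(\s)$ are fixed positive multiples of $\E(\sigma_i^2\sigma_j^2)$. As the law of $\sigma$ varies, these numbers fill a convex set with nonempty interior, since distinct monomials are linearly independent on the positive orthant. So general scales give identifiability up to $(1-\epsilon)n^2/\sqrt{12}$ sources, even for Gaussian $\varepsilon_i$. If all $\E\varepsilon_i^3\ne0$, the same reasoning applies to $\mu_5(\s)$ and gives $n^3/60-Cn^2$ sources.
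\end{example}

\section{From moments to distributions}\label{sec:lift}

From now on all matrices are real. Showing that every moment of $\x$ lies in $R_d(A')$ does not prove non-identifiability. One has to produce a source law for $A'$ that is nonnegative, satisfies the conditional mean restrictions and reproduces the law of $\x$ exactly. We do this under the following hypothesis, with $n\ge2$.
\begin{enumerate}
\item[(H)] Any $n$ columns of $A$ are linearly independent. Either $m\ge2n-1$, or the model is PMI and $m>n$. Finally, $R_d(A)=S_d$ for all $d\ge4$, or for all even $d\ge4$ in the case of sign symmetry.
\end{enumerate}

\begin{theorem}\label{thm:lift}
Assume (H). Let $\s$ be in the model, with density $f$ of Student type and index $\nu>3$. Suppose that $(A',v_2,v_3)\in\R^{n\times m}\times V_2\times V_3$ is close enough to $(A,\mu_2(\s),\mu_3(\s))$, and that
\[
A'\bullet v_2=A\bullet\mu_2(\s),\qquad A'\bullet v_3=A\bullet\mu_3(\s).
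\]
Then $A'\s'$ has the law of $A\s$ for some $\s'$ in the model, with density between $f/2$ and $3f/2$.
\end{theorem}

Write $A_*h$ for the pushforward of a signed density $h$, so that $\widehat{A_*h}(u)=\widehat h(A^\top u)$. Call a real function $g$ on $\R^n$ \emph{balanced} if its moments of orders $0,1,2,3$ vanish and, in the case of sign symmetry, $g(-x)=g(x)$. We will solve $A'_*h=g$ for balanced $g$, with $\widehat h$ admissible and with $h$ small relative to $f$.

Fix an integer $M>m+\nu$ and put $K=M+1$. In this section the constants in $\lesssim$ are independent of $g$ and uniform for $A'$ in a neighborhood of $A$. The first lemma is an elementary and quantitative relative of Glaeser's composite function theorem \cite{Gla63}.

\begin{lemma}\label{lem:onescale}
Assume (H), and let $A'$ be near $A$. If $g$ is smooth, balanced and supported in the ball of radius two, there is a real function $h$ such that $\widehat h$ is admissible, $A'_*h=g$, and $|h(y)|\lesssim\|g\|_{C^{2K}}\br{y}^{-M}$.
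\end{lemma}

\begin{proof}
We construct an admissible $H$ with $H(A'^\top u)=\widehat g(u)$.

\emph{Step 1: the origin.} The Taylor polynomial of $\widehat g$ of degree $K-1$ has no terms of degree below four. Under sign symmetry it has no odd terms. By (H), the maps $v\mapsto A'\bullet v$ from $V_d$ to $S_d$ are onto in the remaining degrees, with right inverses that are uniformly bounded near $A$. So the Taylor polynomial equals $Q(A'^\top u)$ for an admissible polynomial $Q$ with coefficients $\lesssim\|g\|_{C^{2K}}$. Put $H_0=\chi Q$ and $G(u)=\widehat g(u)-H_0(A'^\top u)$.

For functions that are smooth away from the origin of $\R^n$ or $\R^m$, define
\[
[F]=\max_{|\beta|\le M}\ \sup_{z\ne0}\ \|z\|^{|\beta|}\max(\|z\|,\|z\|^{-1})^K\,|\partial^\beta F(z)| .
\]
Taylor's theorem and the decay of $\widehat g$ give $[G]\lesssim\|g\|_{C^{2K}}$. By the chain rule,
\begin{equation}\label{eq:chain}
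[\psi\cdot(F\circ\rho)]\lesssim[F]
\end{equation}
if $\psi$ is smooth away from the origin and positively homogeneous of degree zero, while $\rho$ is positively homogeneous of degree one, and smooth and nonzero near the support of $\psi$ on the unit sphere. It remains to find an admissible $H_1$ with $H_1(A'^\top u)=G(u)$ and $[H_1]\lesssim[G]$. Admissibility at the origin is then automatic, since the gradient of $H_1$ vanishes there.

Let $L$ be the image of $A^\top$. By (H), a nonzero vector in $L$ has at least $m-n+1$ nonzero coordinates.

\emph{Step 2: the PMI model.} Here admissibility only concerns points on the coordinate axes, and $L$ contains no axis. Choose $\psi$ as above, equal to one near $L\setminus\{0\}$, whose support on the sphere avoids the axes and $\ker A$. Then $H_1(t)=\psi(t)\,G\big((A'A'^\top)^{-1}A't\big)$ has the required properties.

\emph{Step 3: the other models, for even $G$.} Now $m\ge2n-1$. Let $t^+=(|t_1|,\dots,|t_m|)$. Fix a unit vector $t_0=A^\top u_0\in L$ and a set $I$ of $n$ coordinates at which $t_0$ is nonzero. Define $\rho(t)\in\R^n$ by the linear equations
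\[
\ell_i'(\rho(t))=\operatorname{sign}(t_{0,i})\,|t_i|,\qquad i\in I .
\]
We claim that, for some $\delta>0$, we have $\rho(A'^\top u)=\pm u$ whenever $\|A'-A\|<\delta$ and $\|(A'^\top u)^+-t_0^+\|<\delta$. If not, take counterexamples with $\delta\to0$ and $u\to u_*$. Each $\ell_i$ vanishes at $u_*-u_0$ or at $u_*+u_0$. One of these two vectors is killed by $n$ of the forms, so $u_*=\pm u_0$. (This is the uniqueness argument of real phase retrieval \cite{BCE06}.) Far along the sequence, the signs of $\ell_i'(u)$ for $i\in I$ therefore all agree with those of $t_0$ or all disagree. Then $\rho(A'^\top u)=\pm u$, which proves the claim.

Take $\delta<\min_{i\in I}|t_{0,i}|$, so that $\rho$ is smooth and nonzero on $O=\{t:\|t^+-t_0^+\|<\delta\}$. Finitely many such sets $O_b$, with maps $\rho_b$, cover the unit sphere of $L$ and all its images under sign changes. On the unit sphere of $\R^m$, choose smooth functions $\psi_b$ supported in $O_b$ that sum to one near this compact set. Average them over sign changes and extend them with degree zero. For an even function $F$ on $\R^n$, put
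\[
\cE F=\sum_b\psi_b\cdot(F\circ\rho_b).
\]
Then $\cE F$ is even in each coordinate and $[\cE F]\lesssim[F]$ by \eqref{eq:chain}. By the claim, $(\cE F)(A'^\top u)=F(u)$ for $A'$ near $A$. Under sign symmetry $G$ is even, and we take $H_1=\cE G$.

\emph{Step 4: the odd part.} For $k$-wise mean independence, split $G=G_++G_-$ into even and odd parts. The functions $\omega_j(t)=t_j^3/(\sum_it_i^6)^{1/2}$ are odd and positively homogeneous of degree zero. They satisfy $\sum_j\omega_j^2=1$, and $\partial_i\omega_j=0$ where $t_i=0$. The functions $F_j(u)=\omega_j(A'^\top u)G_-(u)$ are even, so we can take
\[
H_1=\cE G_++\sum_{j=1}^m\omega_j\,\cE F_j .
\]

\emph{Step 5: inversion.} The function $H=H_0+H_1$ is $C^M$. Its derivatives of order at most $M$ have $L^1$ norm $\lesssim\|g\|_{C^{2K}}$, since $K>M>m$. So its inverse Fourier transform $h$ satisfies the stated bound, $\widehat h=H$, and $A'_*h=g$. Replacing $h$ by its real part replaces $H(t)$ by the average of $H(t)$ and $\overline{H(-t)}$, which preserves all these properties.
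\end{proof}

To preserve positivity we must allow $g$ to have the same tail index as $f$, and lose nothing in the tails of $h$. This is possible because the models are invariant under dilation. We use a dyadic decomposition with vanishing moments, as in the theory of Hardy spaces \cite{TW80}. For a function $g$ on $\R^p$, let
\[
\|g\|_\nu=\max_{|\beta|\le2K}\ \sup_x\ \br{x}^{p+\nu+|\beta|}\,|\partial^\beta g(x)| .
\]

\begin{lemma}\label{lem:allscales}
Assume (H), and let $A'$ be near $A$. If $g$ is smooth and balanced with $\|g\|_\nu<\infty$, there is a real function $h$ such that $\widehat h$ is admissible, $A'_*h=g$, and $|h(y)|\lesssim\|g\|_\nu\br{y}^{-m-\nu}$.
\end{lemma}

\begin{proof}
Choose smooth functions $\zeta_\beta$, for $|\beta|\le3$, that are supported in the unit ball, have the parity of $|\beta|$, and satisfy $\int x^\gamma\zeta_\beta=\delta_{\beta\gamma}$ for $|\gamma|\le3$. For $j\ge0$ and $R=2^j$, put
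\[
g^{(j)}(x)=\chi(x/R)g(x)-\sum_{|\beta|\le3}b_{j,\beta}R^{-n-|\beta|}\zeta_\beta(x/R),\qquad b_{j,\beta}=\int x^\beta\chi(x/R)g(x)\,dx .
\]
Each $g^{(j)}$ is balanced. Since $g$ is balanced and $\nu>3$,
\[
|b_{j,\beta}|=\Big|\int x^\beta\big(1-\chi(x/R)\big)g(x)\,dx\Big|\lesssim\|g\|_\nu R^{|\beta|-\nu}.
\]
So $g^{(j)}\to g$ in $L^1$. With $g^{(-1)}=0$, define $g_j$ by
\[
g^{(j)}(x)-g^{(j-1)}(x)=2^{-j(n+\nu)}g_j(x/2^j).
\]
Then $g_j$ is balanced and supported in the ball of radius two. For $j\ge1$, the difference of the two cutoffs is supported where $R/2\le\|x\|\le2R$. Together with the bound on $b_{j,\beta}$, this gives $\|g_j\|_{C^{2K}}\lesssim\|g\|_\nu$ uniformly in $j\geq0$.

Let $h_j$ be given by Lemma~\ref{lem:onescale} for $g_j$, and put $h(y)=\sum_{j\ge0}2^{-j(m+\nu)}h_j(y/2^j)$. Splitting the sum at $2^j=\br{y}$ and using $M>m+\nu$, we get
\[
|h(y)|\lesssim\|g\|_\nu\sum_{j\ge0}2^{-j(m+\nu)}\br{y/2^j}^{-M}\lesssim\|g\|_\nu\br{y}^{-m-\nu}.
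\]
The series converges in $L^1(\br{y}\,dy)$, so its Fourier transform converges in $C^1$ and is admissible. Pushing forward term by term gives $A'_*h=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $f_1=f+h_w$, with $h_w$ as in \eqref{eq:hw}, $w_d=v_d-\mu_d(\s)$ for $d=2,3$, and $w_4=w_5=0$. By hypothesis, $g=A_*f-A'_*f_1$ is balanced.

We check that $\|g\|_\nu\to0$ as $(A',v_2,v_3)\to(A,\mu_2(\s),\mu_3(\s))$. Write $A'=AB$ with $B=I+A^\top(AA^\top)^{-1}(A'-A)$, so that $B\to I$ and $g=A_*(f-B_*f_1)$. The mean value theorem and the bounds on the derivatives of $f$ up to order $2K+1$ give $\|f-B_*f\|_\nu\lesssim\|B-I\|$. Also $\|B_*h_w\|_\nu\to0$. Finally $A_*$ is bounded for the norms $\|\cdot\|_\nu$: in suitable linear coordinates it integrates out $m-n$ variables, which turns $\br{y}^{-m-a}$ into a multiple of $\br{x}^{-n-a}$.

Let $h$ be given by Lemma~\ref{lem:allscales}, and put $f'=f_1+h$. Then $\widehat{f'}$ is admissible and $A'_*f'=A_*f$, so $f'$ has integral one. Since $f\ge c\br{y}^{-m-\nu}$, we have $|f'-f|\le f/2$ once the parameters are close enough. So $f'$ is the required density.
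\end{proof}

\section{Generic non-identifiability above the thresholds}\label{sec:nonid}

It remains to verify (H), and to show that the second and third moments leave room for $A$ to move.

\begin{lemma}\label{lem:H}
In each case of Theorem~\ref{thm:nonid}, a general $A$ satisfies (H) and
\begin{equation}\label{eq:count}
\codim R_2(A)+\codim R_3(A)<m(n-1).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that any $n$ columns of $A$ are linearly independent.

(a) Adding columns enlarges $R_d(A)$, so let $m=n+1$. The kernel of $A$ is spanned by a vector $z$ with no zero entry. Let $d\ge3$, and let $P$ be a form orthogonal to $R_d(A)$ for the tensor inner product. Then $P(Ay)$ is orthogonal to $V_d$, so $P(Ay)=\sum_{i\ne j}c_{ij}y_iy_j^{d-1}$. Its derivative along $z$ vanishes:
\[
\sum_{i\ne j}c_{ij}\big(z_iy_j^{d-1}+(d-1)z_jy_iy_j^{d-2}\big)=0 .
\]
If $d\ge4$, the monomials $y_iy_j^{d-2}$ are distinct. So $c=0$, $P=0$ and $R_d(A)=S_d$. If $d=3$, the equation says that the matrix $(c_{ij}z_j)$, with zero diagonal, is skew-symmetric and kills $z$. So $\codim R_3(A)\le\binom n2$. Also $\codim R_2(A)\le\binom{n+1}2-n=\binom n2$. The sum is at most $n(n-1)<m(n-1)$.

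In the other cases $m\ge2n-1$, and \eqref{eq:count} holds because its left side is at most $\dim S_2+\dim S_3=n^3/6+O(n^2)$. We check the last part of (H).

Among $n+k-1$ of the forms $\ell_j$, the products of $k$ distinct ones are a basis of $S_k$. Indeed, their number is $\dim S_k$, and each is the only one that is nonzero on the line where the other $n-1$ forms vanish. Replacing $k$ by $k+1$, we see that under $k$-wise mean independence $R_d(A)=S_d$ for all $d>k$ once $m\ge n+k$. This settles (b). With Proposition~\ref{prop:fill4}, it settles four-wise mean independence in (c).

Under sign symmetry, $W^2=S_4$ implies $WS_2=S_4$. By induction, $R_{2j}(A)=W^j=S_{2j}$ for all $j\ge2$.

In (d) we have $W=S_2$. By \eqref{eq:R5} and Lemma~\ref{lem:stat}, applied to $T_\ell=\ell^3S_2$, we have $R_5(A)=S_5$ once
\[
m\ge\frac{(n+2)(n+3)(n+4)}{60}+\binom{n+1}2 .
\]
Since $R_a(A)R_b(A)\subseteq R_{a+b}(A)$, all degrees $d\ge4$ follow.
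\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonid}]
Consider the polynomial map $\Phi(A,v_2,v_3)=(A\bullet v_2,A\bullet v_3)$ on $\R^{n\times m}\times V_2\times V_3$. At a general point $(A,\mu_2(\s),\mu_3(\s))$, its rank is locally constant. So the fiber through this point is locally a real manifold with tangent space $\ker d\Phi$.

A direction $\dot A$ extends to a vector of $\ker d\Phi$ exactly when the derivative of $\Phi$ along $\dot A$ lies in $R_2(A)\oplus R_3(A)$. By \eqref{eq:count}, such directions form a space of dimension greater than $mn-m(n-1)=m$. The directions that only rescale columns form a space of dimension $m$. So the fiber contains a smooth curve $(A_\theta,v_{2,\theta},v_{3,\theta})$ along which the direction of some column moves with nonzero speed. For small $\theta\ne0$, that column is parallel to no column of $A$. Theorem~\ref{thm:lift} supplies the sources $\s_\theta$.
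\end{proof}

\begin{remark}
The assumption on the density is used only in Theorem~\ref{thm:lift}. The proof of Lemma~\ref{lem:H} derives (H) from finitely many open conditions, so $A_\theta$ satisfies (H) for small $\theta$. Hence, for any sufficiently general source law, $\kappa_d(\x)\in R_d(A_\theta)$ for every $d$ at which the cumulant exists. So, whatever the tails, the zero restrictions on cumulants of all orders do not identify $A$ above the thresholds.
\end{remark}

\section*{Discussion}

Relaxations of independence that are interchangeable for square mixing matrices support very different numbers of sources: linearly, quadratically or cubically many. For the densities of Theorem~\ref{thm:nonid}, moments of order at most five reach the limit set by the whole distribution, to leading order.

Three questions remain. Only the PMI threshold is exact, and it would be useful to know the others for small $n$. Theorem~\ref{thm:nonid} concerns smooth positive densities with polynomial tails; for bounded or sparse sources, the support of $\x$ may carry further information. Finally, our results concern uniqueness and give no efficient algorithm. We do not know how close to the thresholds one can recover $A$ in polynomial time.

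\appendix

\section{Proof of Proposition~\ref{prop:approx}}\label{app:free}

Since rank is lower semicontinuous, it suffices to find one configuration with $\dim W^2\ge(1-o(1))n^4/24$. We choose it at random. The computation is related to the Marchenko--Pastur law for random product states \cite{AHH12} and to matrix models on overlapping tensor factors \cite{CC21}. We use \cite{NS06} for standard facts on noncrossing partitions and free cumulants.

\subsection{Reduction to three random matrices}

Let $\alpha=1/\sqrt3$, $b=\lfloor\sqrt n\rfloor$ and $M=\lfloor m/\binom b2\rfloor$, so that $M/b^2\to\alpha$. Split $b^2$ of the variables into $b$ sets of size $b$. For each pair $e=\{a,a'\}$ of sets and each $j\in[M]$, take the linear form $\xi_{e,j,a}+\xi_{e,j,a'}$. Here $\xi_{e,j,a}$ is a linear form in the variables of set $a$, and the coefficient vectors are independent and uniform on the unit sphere of $\C^b$. This uses at most $m$ forms. Let $W_e$ be the span of the tensors $\xi_{e,j,a}\otimes\xi_{e,j,a'}$, $j\in[M]$.

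Project $W^2$ onto the monomials whose variables lie in four different sets. Only the mixed terms of the squares survive, and only for disjoint pairs. So the image is a direct sum over the $\binom b4$ quadruples of sets. The summand for $\{1,2,3,4\}$ is
\begin{equation}\label{eq:three}
W_{12}\otimes W_{34}+W_{13}\otimes W_{24}+W_{14}\otimes W_{23}\ \subseteq\ (\C^b)^{\otimes4}.
\end{equation}
As $\binom b4b^4\sim n^4/24$, it suffices to show that \eqref{eq:three} has expected dimension $(1-o(1))b^4$.

Let $p_{e,j,a}$ be the orthogonal projection onto $\xi_{e,j,a}$. Let $X_e=\sum_jp_{e,j,a}\otimes p_{e,j,a'}$ act on the two tensor factors in $e$, and as the identity on the other two. The matrices
\[
Y_1=X_{12}X_{34},\qquad Y_2=X_{13}X_{24},\qquad Y_3=X_{14}X_{23}
\]
are positive semidefinite, and \eqref{eq:three} is the image of $Y=Y_1+Y_2+Y_3$. We show that they are asymptotically free.

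\subsection{Mixed moments}

Let $\tr$ be the normalized trace and $NC(L)$ the lattice of noncrossing partitions of $[L]$. Given any partition $\pi$ of $[L]$, attach independent uniform rank-one projections on $\C^b$ to its blocks. Let $P_\pi$ be the product of length $L$ whose $l$-th factor is the projection of the block containing $l$. Then
\begin{equation}\label{eq:leg}
\E\tr P_\pi=b^{-|\pi|}\big(\mathbf 1_{\pi\in NC(L)}+O(1/b)\big).
\end{equation}
Indeed, $\E\,p^{\otimes r}$ is the sum of all permutations of the $r$ factors, divided by $b(b+1)\cdots(b+r-1)$. Thus $\E\tr P_\pi=(1+O(1/b))\sum_\sigma b^{\#(\sigma^{-1}\gamma)-L-1}$. Here $\sigma$ runs over the permutations preserving each block of $\pi$, $\gamma$ is the cycle $(1\,2\cdots L)$, and $\#$ counts cycles. We have $\#\sigma+\#(\sigma^{-1}\gamma)\le L+1$, with equality exactly when the cycles of $\sigma$ are increasing and form a noncrossing partition \cite[Lecture~23]{NS06}. Since $\#\sigma\ge|\pi|$, this proves \eqref{eq:leg}.

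Fix colors $c_1,\dots,c_L\in\{1,2,3\}$ and expand $\E\tr(Y_{c_1}\cdots Y_{c_L})$. Position $l$ carries an index $j_l$ from the first factor of $Y_{c_l}$ and an index $j_l'$ from the second. Let $\pi$ and $\pi'$ be the partitions of $[L]$ by equality of $(c_l,j_l)$ and of $(c_l,j_l')$, respectively. Their blocks are monochromatic, and $(1+o(1))M^{|\pi|+|\pi'|}$ index choices give the pair $(\pi,\pi')$.

The expected trace of each term is a product over the four tensor factors. In each color, a factor sees either the blocks of $\pi$ or those of $\pi'$. Listed by color, the four factors see
\[
(\pi,\pi,\pi),\qquad(\pi,\pi',\pi'),\qquad(\pi',\pi,\pi'),\qquad(\pi',\pi',\pi).
\]
Each block is seen twice, and for any two colors all four combinations occur. By \eqref{eq:leg},
\begin{equation}\label{eq:mixed}
\lim_{b\to\infty}\E\tr(Y_{c_1}\cdots Y_{c_L})=\sum_{\pi,\pi'}\alpha^{|\pi|+|\pi'|},
\end{equation}
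where $\pi,\pi'\in NC(L)$ have monochromatic blocks, and no two blocks of different colors, from either partition, cross.

For $\pi,\pi'\in NC(L)$, these conditions hold exactly when the join $\pi\vee\pi'$ in $NC(L)$ has monochromatic blocks. If it does, blocks of different colors lie in different blocks of the join, so they do not cross. Conversely, the join is obtained from the blocks of $\pi$ and $\pi'$ by repeatedly merging two sets that meet or cross. Place $[L]$ on a circle. Suppose that $B_1,B_2$ have the same color and meet or cross, and that a set $B$ of another color crosses neither. Each $B_i$ lies in one arc of the complement of $B$, and the two arcs must coincide. So $B$ does not cross $B_1\cup B_2$. By induction, sets of different colors are never merged.

Let $\beta_r$ be the sum of $\alpha^{|\pi|+|\pi'|}$ over the pairs in $NC(r)$ whose join has one block. The interval below $\eta\in NC(L)$ is the product of the lattices $NC(|B|)$ over the blocks $B$ of $\eta$. Grouping by the join, the limit \eqref{eq:mixed} becomes
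\begin{equation}\label{eq:free}
\sum_{\substack{\eta\in NC(L)\\ \text{blocks monochromatic}}}\ \prod_{B\in\eta}\beta_{|B|}.
\end{equation}

\subsection{The atom at zero}

With a single color, \eqref{eq:mixed} equals $\big(\sum_{\pi\in NC(L)}\alpha^{|\pi|}\big)^2$. These are the moments of the law $\vartheta$ of a product of two classically independent free Poisson variables of rate $\alpha$. This law has compact support in $[0,\infty)$, and $\vartheta(\{0\})=1-\alpha^2=2/3$. By \eqref{eq:free}, its free cumulants are the numbers $\beta_r$.

Summing \eqref{eq:free} over all colorings gives
\[
\lim_{b\to\infty}\E\tr Y^L=\sum_{\eta\in NC(L)}\ \prod_{B\in\eta}3\beta_{|B|}.
\]
So the expected spectral distribution of $Y$ converges in moments, and hence weakly, to the compactly supported free convolution $\vartheta\boxplus\vartheta\boxplus\vartheta$. For laws on $[0,\infty)$, \cite[Theorem~7.4]{BV98} gives
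\[
(\vartheta_1\boxplus\vartheta_2)(\{0\})=\max\big(0,\ \vartheta_1(\{0\})+\vartheta_2(\{0\})-1\big).
\]
Thus $\vartheta\boxplus\vartheta$ has mass $1/3$ at zero, and $\vartheta\boxplus\vartheta\boxplus\vartheta$ has none. The portmanteau theorem, applied to the closed set $\{0\}$, gives $\E\dim\ker Y=o(b^4)$. So \eqref{eq:three} has expected dimension $(1-o(1))b^4$, as required. \qed

\end{document}
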